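\documentclass[onecolumn,amsfonts,amssymb,amsmath]{revtex4}
\usepackage{mathrsfs}
\newcommand{\one}{\mathbf{1}}
\newcommand{\avg}[1]{\langle #1\rangle}

\begin{document}

\title{Log-periodic cluster size distribution and sharp essential singularity\\
for bond percolation in hierarchical networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an asymptotic formula for the density $n_s$ of clusters of exactly $s$ nodes in bond percolation on hierarchical networks with shortcuts. It holds for any symmetric seed graph whenever the percolation probability $P$ satisfies $0<P<1$. Away from marginal fixed points, $n_s$ is asymptotic to $s^{-\tau}$ times a positive periodic function of $\ln s$, where $\tau=1+\psi^{-1}$ and $\psi$ is the fractal exponent of the largest cluster. For a class of networks containing the decorated $(2,2)$-flower, this function is nonconstant for all but finitely many shortcut probabilities $\tilde p$, so the pure power law fails. In the critical phase of the flower at $\tilde p=5/32$, the largest cluster has mean size of order $N^{\psi}(\ln N)^{-\kappa}$ and $n_s$ has order $s^{-\tau}(\ln s)^{-\kappa/\psi}$, with $\kappa=(4-\sqrt3)/3$. We also determine the order parameter up to a bounded factor, uniformly in both bond probabilities. This gives the constants, the prefactors and the crossover of its essential singularities.
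\end{abstract}

\maketitle

\section{Introduction}

Percolation on a complex network can differ greatly from percolation on a Euclidean lattice \cite{Review}. Growing networks \cite{Callaway} and hierarchical small-world networks \cite{Berker,BSZ} are critical over a whole range of bond probabilities. In this \textit{critical phase} the largest cluster among $N$ nodes grows as $N^\psi$ with $0<\psi<1$, and the number $n_s$ of clusters of size $s$ per node is expected to obey
\begin{equation}
n_s\propto s^{-\tau},\qquad \tau=1+\psi^{-1}. \label{power}
\end{equation}
The phase often ends in a transition of Berezinskii-Kosterlitz-Thouless (BKT) type, where the order parameter has an essential singularity.

A standard example is the decorated $(2,2)$-flower \cite{Rozen,Berker}. Hasegawa, Sato and Nemoto \cite{HSN} used generating functions to calculate the fractal exponent of its root cluster and the exponent $\beta$ of its order parameter. They supported Eq.~(\ref{power}) by a cutoff argument and a numerical data collapse, with a scaling function assumed to approach a constant at small argument. Later work estimated the constant in the essential singularity numerically \cite{HNN}, related the type of singularity to the bifurcation of the renormalization group (RG) map \cite{NH,Nogawa,BKZ}, and extended the method to other models \cite{WH,HWN}.

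Rigorous results are available for hierarchical lattices \textit{without} shortcuts. Hambly and Kumagai \cite{HK} described the critical cluster of the diamond lattice by a multitype branching process. For general seeds, Alves, Baldasso, Moreira and Teixeira \cite{ABMT} proved a limit law for the critical cluster volume and two-sided power-law bounds for the order parameter. Neroli \cite{Neroli} established four critical exponents, including the cluster size exponent $\delta$. These lattices are critical at a single point, where the RG orbit stays on a repelling fixed point. Our contribution concerns networks with shortcuts, where the orbit moves and the fixed point may be attracting or marginal.

In this paper we prove the following.
(i) For every symmetric seed, $n_s$ has an exact pointwise asymptotic form, with finite size scaling that is uniform in the system size [Eq.~(\ref{main})]. In particular $\tau=1+\psi^{-1}$.
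(ii) On decorated lattices the log-periodic amplitude in this form is nonconstant for all but finitely many shortcut probabilities. Thus the proportionality in Eq.~(\ref{power}) is false, although its exponent is right. Such amplitudes are familiar in hierarchical models \cite{DIL}, but discrete scale invariance alone does not show that they oscillate \cite{CG,DG}.
(iii) On the BKT line both the largest cluster and $n_s$ carry logarithmic corrections, whose exponents we give in closed form [Eqs.~(\ref{kappa}) and (\ref{nslog})].
(iv) On decorated lattices a single integral gives the order parameter up to a bounded factor [Eq.~(\ref{master})]. For the flower it yields the full crossover between the essential singularities [Eq.~(\ref{crossover})].

Section~\ref{sec-model} defines the networks and recalls the phase diagram. In Sec.~\ref{sec-method} we analyze the generating functions at complex arguments and obtain a local limit theorem. Statements (i)--(iv) are derived in Sec.~\ref{sec-result}, and Sec.~\ref{sec-summary} summarizes them.

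\section{Model \label{sec-model}}

A \textit{seed} is a finite graph without self-loops that has two \textit{roots}, $h\ge1$ inner nodes, $b$ ordinary bonds and any number of shortcuts. We require that the ordinary bonds connect all the nodes, and that some automorphism preserving both kinds of bonds exchanges the roots. Each root then has an ordinary bond to an inner node, and the number $d$ of ordinary bonds at a root satisfies $1\le d<b$.

The network $G_0$ is one ordinary bond. We obtain $G_{n+1}$ from the seed by replacing each ordinary bond with a copy of $G_n$, called a \textit{cell}. Thus $G_n$ has $N_n=2+h(b^n-1)/(b-1)$ nodes, each of which meets at most $bd^n$ ordinary bonds.

Bonds are open independently, with probability $p\in(0,1)$ for ordinary bonds and $\tilde p\in[0,1)$ for shortcuts. If $\tilde p=0$ we delete the shortcuts. Let $f(u)$ be the probability that the roots of the seed are connected when $p=u$. It is a polynomial, and $f'>0$ on $(0,1)$ by Russo's formula. The probability $P_n$ that the roots of $G_n$ are connected obeys
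\begin{equation}
P_{n+1}=f(P_n),\qquad P_0=p.
\end{equation}
Hence $P_n$ is monotone and tends to a fixed point $P$. We call $(p,\tilde p)$ \textit{critical} if $0<P<1$. For example, a path of two ordinary bonds with a shortcut between its ends generates the hyperbolic network of Ref.~\cite{BSZ}, which is critical for $0<\tilde p<1/2$.

We speak of a \textit{decorated lattice} if the only shortcut of the seed joins the roots, no ordinary bond joins them, and they are linked by two bond-disjoint ordinary paths. This includes the decorated $(u,v)$-flowers with $u,v\ge2$. Here $f=\tilde p+(1-\tilde p)f_0$, where $f_0$ refers to the seed without its shortcut. It is known that $f_0'(0)=f_0'(1)=0$ and that $f_0$ has exactly one fixed point $p_0$ in $(0,1)$ (Ref.~\cite{ABMT}, Sec.~3). All fixed points of $f$ in $(0,1)$ therefore lie on the arc
\begin{equation}
\tilde p=\frac{P-f_0(P)}{1-f_0(P)},\qquad 0<P\le p_0. \label{arc}
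\end{equation}

For the decorated $(2,2)$-flower, which we call simply the flower, the ordinary bonds of the seed form a square with the roots at opposite corners. Then $b=4$ and $f_0(u)=2u^2-u^4$. With $y=u-1/3$ and $\varepsilon=\tilde p-5/32$,
\begin{equation}
f(u)-u=\varepsilon(1-u^2)^2+\tfrac98y^2\left(1-y-\tfrac34y^2\right). \label{flower}
\end{equation}
For $0<\tilde p<5/32$ there are a stable fixed point $p^*(\tilde p)$ and an unstable one $p_c(\tilde p)$, and they merge at $1/3$ when $\tilde p=5/32$. For $0<\tilde p\le5/32$, the critical phase is the region $p<p_c(\tilde p)$ \cite{Berker,HSN}.

Let $s_{\max}$ be the size of the largest cluster of $G_n$, and $s_0$ the number of non-root nodes joined to a root. Let $n_s^{(n)}$ be the mean number per node of clusters of size $s$ that contain no root. We put $n_s=\lim_n n_s^{(n)}$ and define the order parameter by $P_\infty=\lim_n\avg{s_0}_n/N_n$. The sign $\asymp$ means that the ratio of the two sides lies between positive constants (componentwise for vectors), and $\sim$ means that it tends to one. Constants may depend on the seed, $p$ and $\tilde p$ unless stated otherwise. We write $\|\cdot\|$ for the maximum norm and $\one$ for the vector of ones.

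\section{Generating functions \label{sec-method}}

In this section $(p,\tilde p)$ is critical. We consider three counts of non-root nodes of $G_n$. The count $X_n^T$ is $s_0$ conditioned on the roots being connected, and $X_n^V$ is $s_0$ conditioned on their being disconnected. Under the latter condition, $X_n^R$ counts only the nodes joined to the left root. Let $\varphi_n(z)$ be the vector with components
\begin{equation}
\varphi_n^\alpha(z)=\avg{e^{zX_n^\alpha}},\qquad \alpha=T,V,R.
\end{equation}
These are normalized versions of the generating functions of Ref.~\cite{HSN}. Their branching interpretation follows Refs.~\cite{HK,ABMT,Neroli}.

A \textit{configuration} of $G_{n+1}$ records which shortcuts of the seed are open and which of its $b$ cells are \textit{crossed}, that is, have their ends connected internally. Let $\mathcal A$ be the set of seed nodes joined to the counted roots, and $\xi$ the number of inner nodes in $\mathcal A$. The cells with an end in $\mathcal A$ are the \textit{children} of $\mathcal A$. A child has type $T$ if it is crossed, type $V$ if it is uncrossed with both ends in $\mathcal A$, and type $R$ otherwise. Given the configuration the cells are independent, so
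\begin{equation}
\varphi_{n+1}(z)=\mathscr F(\varphi_n(z),z;P_n),\qquad
\mathscr F^\alpha(Y,z;u)=\Big\langle e^{z\xi}\prod_{\text{children}}Y_{\text{type}}\Big\rangle_\alpha. \label{rec}
\end{equation}
In this average cells are crossed with probability $u$, and the condition of type $\alpha$ is imposed.

Let $\nu_n(s)$ be the mean number of clusters of size $s$ in $G_{n+1}$ that contain an inner node of the seed and no root. In the same way,
\begin{equation}
B_n(z)\equiv\sum_s\nu_n(s)e^{zs}=\mathscr B(\varphi_n(z),z;P_n),\qquad
\mathscr B(Y,z;u)=\Big\langle\sum_{\mathcal A}e^{z|\mathcal A|}\prod_{\text{children}}Y_{\text{type}}\Big\rangle,
\end{equation}
where $\mathcal A$ now runs over the rootless components of the configuration. Both $\mathscr F$ and $\mathscr B$ are polynomials in $Y$ and $e^z$. Their coefficients are nonnegative and smooth in $u$ and $\tilde p$, and they vanish at $Y=0$. Each rootless cluster of $G_n$ lies in the interior of a unique smallest cell (possibly $G_n$ itself). Therefore
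\begin{equation}
n_s^{(n)}=\frac{b^{n-1}}{N_n}\sum_{k=0}^{n-1}b^{-k}\nu_k(s),\qquad
\frac{b^{n-1}}{N_n}\to c_0\equiv\frac{b-1}{bh}. \label{sum}
\end{equation}
Our aim is to find $\nu_k(s)$ at each integer $s$.

\textit{Means.} Let $M_{\alpha\alpha'}(u)$ be the mean number of children of type $\alpha'$ of a parent of type $\alpha$. Types $V$ and $R$ produce $R$ when nothing is open or crossed. They produce $T$ when just one cell is crossed, leading from the left root to an inner node. Type $T$ produces $T$. If an ordinary bond lies on a cycle of the seed, closing only that bond shows that $T$ produces $V$.

If there is no such bond, a single component never has a child of type $V$, and we discard that type. In either case some ordinary bond $e$ does not separate the roots, since otherwise $f(u)\le u^b$ and $P=0$. When $V$ is discarded, closing only $e$ shows that $T$ produces $R$.

Thus $M(u)$ is primitive. Its row sums lie in $[1,b]$, that of $T$ exceeds $1$, and that of $R$ is below $b$. So its Perron eigenvalue satisfies $1<\mu(u)<b$. Let $v(u)$ and $w(u)$ be the right and left Perron vectors, normalized by $v_R=1$ and $w\cdot v=1$. They are smooth in $u$. We write
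\[
\mu=\mu(P),\qquad v=v(P),\qquad \mu_0=\inf_k\mu(P_k)>1,\qquad \Pi_n=\prod_{k<n}\mu(P_k).
\]

Componentwise, $v(P_k)=v(P_{k+1})\exp O(|P_{k+1}-P_k|)$. Since the orbit is monotone, $\sum_k|P_{k+1}-P_k|\le1$. Applying the matrices successively to $v(P_k)$ therefore gives the first of the estimates
\begin{equation}
M(P_{n-1})\cdots M(P_k)\one\asymp\frac{\Pi_n}{\Pi_k}\one,\qquad
\avg{X_n}\asymp\Pi_n\one\quad(n\ge1). \label{product}
\end{equation}
The second follows from $\avg{X_{n+1}}=M(P_n)\avg{X_n}+\avg\xi$, because $X_0=0$, $\avg\xi\asymp\one$ and $\sum_k\Pi_k^{-1}<\infty$.

The same recursion shows that $w(P_n)\cdot\avg{X_n}/\Pi_n$ has increments $O(|P_{n+1}-P_n|+\Pi_n^{-1})$. It therefore has a limit $C_0>0$. The part of $\avg{X_n}/\Pi_n$ in the other generalized eigenspaces of $M(P)$ obeys a contracting linear recursion with a source tending to zero, so it tends to zero. Hence
\begin{equation}
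\avg{X_n}/m_n\to v,\qquad m_n\equiv C_0\Pi_n. \label{mn}
\end{equation}

\textit{Limit law.} Put $\eta_k=\varphi_k(z)-\one$. While $|z|$ and $\|\eta_k\|$ are at most one, Eq.~(\ref{rec}) reads $\eta_{k+1}=M(P_k)\eta_k+z\avg\xi+O(\|\eta_k\|^2+|z|^2)$. By Eq.~(\ref{product}),
\begin{equation}
\|\eta_n-z\avg{X_n}\|\le C\sum_{k<n}\frac{m_n}{m_k}\left(\|\eta_k\|^2+|z|^2\right). \label{boot}
\end{equation}
Let $C_1=2\sup_k\|\avg{X_k}\|/m_k$. If $\|\eta_k\|\le C_1|z|m_k$ for $k<n$, the right side is $O(|z|^2m_n^2)$. Induction gives $\|\eta_n\|\le C_1|z|m_n$ whenever $|z|m_n$ is below a small constant. So the functions $\hat\varphi_n(z)=\varphi_n(z/m_n)$ are uniformly bounded near $z=0$. A fixed number of applications of Eq.~(\ref{rec}) extends the bound to any given disc.

The $j$th Taylor coefficient of $\hat\varphi_{n+1}$ equals $\mu(P_n)^{-j}M(P_n)$ times that of $\hat\varphi_n$, plus a polynomial in the lower ones whose coefficients converge. For $j\ge2$ the limiting matrix has spectral radius $\mu^{1-j}<1$. Starting from Eq.~(\ref{mn}), all Taylor coefficients converge by induction on $j$. Hence $\hat\varphi_n$ converges locally uniformly to an entire function $L$ with
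\begin{equation}
L(\mu z)=\mathscr H(L(z)),\qquad L(0)=\one,\qquad L'(0)=v, \label{poincare}
\end{equation}
where $\mathscr H(Y)=\mathscr F(Y,0;P)$. These equations determine every Taylor coefficient, so $L$ depends on $p$ only through $P$.

By the continuity theorem $L^\alpha(z)=\avg{e^{zW_\alpha}}$ for random variables $W_\alpha\ge0$. Likewise, locally uniformly,
\begin{equation}
B_n(z/m_n)\to B(z)\equiv\mathscr B(L(z),0;P)=\int e^{zx}\nu(dx), \label{B}
\end{equation}
where $\nu$ is a finite measure on $[0,\infty)$.

Iterating Eq.~(\ref{poincare}) $k$ times has the following meaning. Take percolation on $G_k$ with probabilities $(P,\tilde p)$, conditioned on the roots being disconnected. Then $\mu^kW_R$ is distributed as a sum of conditionally independent copies of the $W_\alpha$, one for each ordinary bond that touches the cluster of the left root.

We shall twice use the following \textit{growth sequence} of states of $G_k$, each of positive probability. Start with all bonds closed. Open one bond at a time so as to add one node to the cluster, until it fills a copy of $G_{k-1}$ between the left root and an inner node of the seed. The number of summands increases from $d^k$ to at least $b^{k-1}$, and each step adds or changes at most $bd^k$ of them.

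For large $k$ the first and last states give different conditional means, so $W_R$ is not constant. By primitivity no $W_\alpha$ is constant. Therefore $\|L(i\theta)\|<1$ for small real $\theta\ne0$.

\textit{Local limit theorem.} Every type has at least two children with positive probability. For $T$, cross every cell. For $V$ and $R$, use the configuration above with one crossed cell, which touches another cell. There is thus $c>0$, independent of $n$, such that
\begin{equation}
\|\mathscr F(Y,z;P_n)\|\le e^{h|\mathrm{Re}\,z|}\,\|Y\|\,(1-c+c\|Y\|)\qquad\text{for }\|Y\|\le1. \label{contract}
\end{equation}
The same bound holds for $\mathscr H$, so $\|L(i\theta)\|<1$ for every real $\theta\neq0$.

For $n\ge2$ each $X_n^\alpha$ takes two consecutive values. For $V$ and $R$ these are $0$ and $1$. For $T$, open only a path between the roots that avoids the interior of the cell $e$, and then open one more bond to a node off the path. Hence $\|\varphi_n(i\theta)\|<1$ for $0<|\theta|\le\pi$.

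We now cut the Fourier integral into geometric shells, as in the local limit theorem of Dubuc and Seneta for Galton-Watson processes \cite{DS}. Fix a large $k_0\ge2$ with $m_{k_0}>1$, and set
\[
I_{k_0}=\{m_{k_0}^{-1}\le|\theta|\le\pi\},\qquad
I_k=\{m_k^{-1}\le|\theta|\le m_{k-1}^{-1}\}\quad(k>k_0).
\]
There are $r<1$ and $\delta>0$ such that $\|\varphi_k(z)\|\le r$ whenever $k\ge k_0$ and $z$ is within $\delta/m_k$ of $iI_k$. For $k>k_0$ this follows from $\hat\varphi_k\to L$, since $1\le m_k|\theta|\le b$ on $I_k$. For $k=k_0$ it follows from the preceding paragraph.

Decrease $\delta$ so that $\rho=e^{h\delta}(1-c+cr)<1$. At the same points $z$, Eq.~(\ref{contract}) gives $\|\varphi_n(z)\|\le\rho^{n-k}$ for $n\ge k$, and so $|B_n(z)|\le C\rho^{n-k}$. By Cauchy's estimate the $j$th derivative satisfies
\begin{equation}
|B_n^{(j)}(i\theta)|\le C_jm_k^j\rho^{n-k}\qquad(\theta\in I_k,\ k_0\le k\le n). \label{shell}
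\end{equation}
For $|\theta|\le m_n^{-1}$ it is at most $C_jm_n^j$ by Eq.~(\ref{B}). We insert these bounds in
\[
s^j\nu_n(s)=\frac1{2\pi}\int_{-\pi}^{\pi}B_n^{(j)}(i\theta)e^{-is\theta}d\theta .
\]
Since $I_k$ has length $O(m_k^{-1})$, the integral is $O(m_n^{j-1})$ for $j\ge1$. After shifting $j$,
\begin{equation}
s\nu_n(s)\le C_j(m_n/s)^j\qquad(j=0,1,2,\dots). \label{tail}
\end{equation}

In the integral with one derivative, the shells with $k\le n-K$ contribute $O(\rho^K)$, uniformly in $s$. On the remaining range $m_n\theta$ is bounded, and we use the derivative of Eq.~(\ref{B}). Also $B'(i\theta)$ is integrable, by Eq.~(\ref{shell}) and Fatou's lemma. Letting $n\to\infty$ and then $K\to\infty$, we obtain
\begin{equation}
\sup_{s\ge1}\left|s\nu_n(s)-H(s/m_n)\right|\to0,\qquad
H(x)=\frac1{2\pi}\int_{-\infty}^{\infty}B'(i\theta)e^{-ix\theta}d\theta. \label{LLT}
\end{equation}
The function $H$ is the continuous density of $x\,\nu(dx)$, and $H(x)\le C_jx^{-j}$ for every $j\ge0$.

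\textit{Positivity.} The same argument with $\varphi_n^\alpha$ in place of $B_n$ shows that $W_\alpha$ has a continuous density on $(0,\infty)$. Choose $x_\alpha>\sigma>0$ such that this density is positive on $[x_\alpha-\sigma,x_\alpha+\sigma]$ for each $\alpha$. Suppose a state of the growth sequence has $Z$ summands, whose values $x_\alpha$ add up to $S$. By convolution, the density of $\mu^kW_R$ is positive on $(S-\sigma Z,S+\sigma Z)$.

One step changes $S$ by $O(d^k)$. Consecutive intervals therefore overlap once $Z$ exceeds a constant times $d^k$. Together they cover an interval whose endpoints have ratio at least a constant times $(b/d)^k$, which is arbitrarily large. The configuration with nothing open or crossed shows that $\nu$ dominates a multiple of the law of a sum of independent copies of $W_R$. Consequently
\begin{equation}
H>0\ \text{ on }[x,\mu x]\ \text{ for some }x>0. \label{positive}
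\end{equation}

\section{Results \label{sec-result}}

\textit{Fractal exponent.} Let $(p,\tilde p)$ be critical. We have $\avg{s_{\max}}_n\ge P_n\avg{X_n^T}\asymp m_n$. For the reverse bound, choose $j$ with $\mu_0^j>b$ and sum the $j$th powers of all cluster sizes. The clusters of the roots contribute $O(m_n^j)$ on average. By Eqs.~(\ref{sum}) and (\ref{B}), the others contribute $O(\sum_{k<n}b^{n-k}m_k^j)=O(m_n^j)$. Hence
\begin{equation}
\avg{s_{\max}}_n\asymp m_n=N_n^{\psi+o(1)},\qquad \psi=\frac{\ln\mu}{\ln b}.
\end{equation}
The largest cluster and the root cluster thus have the same exponent, as was argued in Ref.~\cite{HSN}.

Call $(p,\tilde p)$ \textit{regular} if $p=P$ or $f'(P)<1$. Then $\sum_n|P_n-P|<\infty$, so $m_n\sim a\mu^n$ for some $a>0$. Otherwise $f'(P)=1$ and $p\neq P$. Suppose in this marginal case that $A=f''(P)/2\ne0$. The quantity $1/(P-P_n)$ changes by $A+O(|P_n-P|)$ at each step, so $P_n-P=-1/(An)+O(n^{-2}\ln n)$. Summing $\ln\mu(P_n)$ gives
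\begin{equation}
m_n\sim a\mu^nn^{-\kappa},\qquad \kappa=\frac{\mu'(P)}{A\mu(P)}, \label{marginal}
\end{equation}
where the derivative is taken at fixed $\tilde p$.

For the flower, $v_V=2v_R$ by symmetry. Counting children at a fixed point, the equation $Mv=\mu v$ reduces to
\[
\mu v_T=\frac{8P}{1+P}v_T+4(1-P)v_R,\qquad \mu v_R=\frac{2P}{1+P}v_T+2v_R.
\]
So $\mu$ is the larger root of $\mu^2-\frac{2+10P}{1+P}\mu+8P=0$, in agreement with Ref.~\cite{HSN}. Along the arc (\ref{arc}) we have $d\tilde p/dP=0$ at $P=1/3$, so we may find $\mu'(1/3)$ by differentiating this quadratic. The result is $\mu=2+2/\sqrt3$ and $\mu'=(9+\sqrt3)/4$, while $A=9/8$ by Eq.~(\ref{flower}). We conclude that \textit{on the line $\tilde p=5/32$, $0<p<1/3$,}
\begin{equation}
\avg{s_{\max}}_n\asymp N_n^{\psi}(\ln N_n)^{-\kappa},\qquad
\psi=\log_4\Big(2+\frac2{\sqrt3}\Big),\qquad \kappa=\frac{4-\sqrt3}{3}. \label{kappa}
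\end{equation}
This line contains the threshold $p=\tilde p=5/32$ of standard bond percolation, where the scaling theory of Ref.~\cite{HNN} assumed a pure power of $N$.

\textit{Cluster size distribution.} Define $\ell(s)$ by $\ell(m_k)=k$ and linear interpolation in $\ln s$. Put
\begin{equation}
F(t)=c_0\sum_{j\ge1}b^{t+j}H(\mu^{t+j}),\qquad
\Phi(t)=c_0\sum_{j\in\mathbb Z}b^{t+j}H(\mu^{t+j}).
\end{equation}
By the bounds on $H$, both functions are bounded and uniformly continuous. The function $\Phi$ has period one and is strictly positive by Eq.~(\ref{positive}). Moreover $F(t)=\Phi(t)+O(b^t)$ as $t\to-\infty$, and $F$ decays faster than any exponential as $t\to\infty$. Both depend on $p$ only through $P$.

Equation (\ref{sum}) gives
\[
s\,b^{\ell}n_s^{(n)}=\frac{b^{n-1}}{N_n}\sum_{k=0}^{n-1}b^{\ell-k}\,s\nu_k(s),\qquad \ell=\ell(s).
\]
Each term is $O(b^{-|\ell-k|})$. For $k\ge\ell$ this is Eq.~(\ref{tail}) with $j=0$. For $k<\ell$, use $s/m_k\ge\mu_0^{\ell-k}$ and choose $j$ with $\mu_0^j\ge b^2$. Up to an arbitrarily small error we may therefore keep only terms with $|\ell-k|$ bounded, both here and in the series for $F(\ell-n)$. For these terms $k$ and $n$ tend to infinity with $s$, we have $s/m_k\sim\mu^{\ell-k}$, and Eq.~(\ref{LLT}) applies.

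This proves our main formula. \textit{For every seed and every critical $(p,\tilde p)$, as $s\to\infty$,}
\begin{equation}
n_s^{(n)}=\frac{F(\ell(s)-n)+o(1)}{s\,b^{\ell(s)}}\quad\textit{uniformly in }n,\qquad
n_s\sim\frac{\Phi(\ell(s))}{s\,b^{\ell(s)}}. \label{main}
\end{equation}
Since $\ell(s)\sim\log_\mu s$, we always have $n_s=s^{-\tau+o(1)}$ with $\tau=1+\psi^{-1}$. At a regular point $\ell(s)=\log_\mu(s/a)+o(1)$, and
\begin{equation}
n_s\sim a^{1/\psi}\,s^{-\tau}\,\Phi\big(\log_\mu(s/a)\big). \label{nsreg}
\end{equation}
There $\ell(s)-n=\log_\mu(sN_n^{-\psi})+\text{const}+o(1)$, which proves the data collapse of $s^\tau n_s^{(n)}$ against $sN_n^{-\psi}$ observed in Ref.~\cite{HSN}. In the marginal case (\ref{marginal}), $\ell(s)=\log_\mu[(s/a)(\log_\mu s)^\kappa]+o(1)$, and
\begin{equation}
n_s\sim a^{1/\psi}\,s^{-\tau}(\log_\mu s)^{-\kappa/\psi}\,\Phi(\ell(s)). \label{nslog}
\end{equation}
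For the flower on the line of Eq.~(\ref{kappa}), $\tau\simeq2.207$ and $\kappa/\psi\simeq0.912$.

\textit{Oscillation of the amplitude.} Now take a decorated lattice. We shall show that $\Phi$ is nonconstant by continuing its Fourier coefficients along the arc (\ref{arc}) to $P=0$. The substitution $x=\mu^t$ gives
\begin{equation}
\Phi_k\equiv\int_0^1\Phi(t)e^{2\pi ikt}dt=\frac{c_0}{\ln\mu}\int x^{\zeta_k}\nu(dx),\qquad
\zeta_k=\frac{\ln b+2\pi ik}{\ln\mu}. \label{fourier}
\end{equation}

On the arc, the coefficients of $\mathscr H$ and $\mathscr B$ are rational in $P$. Their denominators arise only from $P$, $1-P$ and $1-f_0(P)$. The single factor $P$ comes from conditioning on connected roots. It cancels, because $\tilde p=P+O(P^2)$ and every connecting configuration has probability $O(P)$. The coefficients are thus analytic near $[0,p_0]$. At $P=0$ no cell is crossed, and
\[
\mathscr H^R=Y_R^d,\qquad \mathscr H^T=\mathscr H^V=Y_R^{2d},\qquad \mathscr B(Y,0;0)=\sum_{q=1}^hY_R^{d_q},
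\]
where $d_q$ is the degree of the $q$th inner node of the seed. The matrix $M$ then has eigenvalues $d\ge2$, $0$ and $0$. Hence $\mu>1$ is a simple dominant eigenvalue on all of $[0,p_0]$, and $\mu$ and $v$ are analytic near this interval.

Fix $\bar P\in[0,p_0]$ and let $P$ range over a small complex neighborhood of it. There $\|M^n\|\le C|\mu|^n$ uniformly. The induction after Eq.~(\ref{boot}) uses only this norm bound, and shows that the iterates $\mathscr H^{\circ n}(\one+z\mu^{-n}v)$ are locally bounded in $(z,P)$. Their Taylor coefficients converge as before. So the solution $L$ of Eq.~(\ref{poincare}), and with it $B$, is jointly analytic in $(z,P)$. At $P=0$ we have $L^\alpha=e^{v_\alpha z}$, and $\nu$ is the sum of unit masses at the points $d_q$.

Choose an integer $j$ with $\mu^j>b$ on $[0,p_0]$. For real $P$, Eq.~(\ref{fourier}), Euler's integral and Fubini's theorem give
\begin{equation}
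\Gamma(j-\zeta_k)\,\Phi_k=c_0\int_{-\infty}^\infty b^{-t}e^{-2\pi ikt}\,\mu^{jt}B^{(j)}(-\mu^t)\,dt. \label{mellin}
\end{equation}
At $P=0$ we define $\Phi_k$ by the last integral in Eq.~(\ref{fourier}). We claim that the integral (\ref{mellin}) converges uniformly for complex $P$ near $\bar P$. For $t\le0$ the integrand is $O(|\mu|^{jt}b^{-t})$, which suffices.

For $t\ge0$, note that at $\bar P$ we have $\|L(z)\|<1$ for $z<0$, since $W_\alpha\ge0$ has positive mean. By continuity there are $r<1$ and $\delta>0$ such that, for $P$ near $\bar P$, we have $\|L(z)\|\le r$ on the discs $|z+\mu^t|\le\delta|\mu^t|$ with $0\le t\le1$. Every monomial of $\mathscr H^\alpha$ has degree at least $d\ge2$, and the moduli of its coefficients have sum close to one. Thus $\mathscr H$ preserves the set $\|Y\|\le r$, and Eq.~(\ref{poincare}) extends the bound to all $t\ge0$. Cauchy's estimate now gives $\mu^{jt}B^{(j)}(-\mu^t)=O(1)$, which proves the claim.

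Each $\Phi_k$ is therefore analytic in $P$ near $[0,p_0]$, with
\begin{equation}
\Phi_k\big|_{P=0}=\frac{c_0}{\ln d}\sum_{q=1}^h d_q^{\,\log_db}\,e^{2\pi ik\log_dd_q}.
\end{equation}
These are the Fourier coefficients of a nonzero atomic measure on the circle, so they cannot vanish for all $k\ne0$. (For the flower $d_q=d=2$, and none vanishes.) Hence some $\Phi_k$ with $k\ne0$ has only finitely many zeros in $[0,p_0]$.

We conclude that \textit{on every decorated lattice, $\Phi$ is nonconstant at all but finitely many fixed points. Apart from finitely many values of $\tilde p$, the sequence $s^\tau n_s$ has no limit at any regular critical point.} Indeed, by Eq.~(\ref{nsreg}) its limit points fill the interval $a^{1/\psi}[\min\Phi,\max\Phi]$. The scaling function then does not approach a constant at small argument, contrary to the assumption of Ref.~\cite{HSN}.

The oscillation can be arbitrarily strong. As $P\to0$, the convergence of all $\Phi_k$ means that $\Phi(t)dt$ tends weakly to the atomic measure, so $\max\Phi/\min\Phi\to\infty$.

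\textit{Order parameter.} Finally we turn to the percolating phase $P=1$ of a decorated lattice. Fix $0<p_1<p_0<p_2<1$, and let $p_1\le p\le p_2$ and $\tilde p\le p_2$. Through Eq.~(\ref{master}), constants depend only on the seed, $p_1$ and $p_2$. Let $n^*$ be the first $n$ with $P_n>p_2$. Up to this time $(P_n,\tilde p)$ stays in a fixed compact subset of $(0,1)\times[0,1)$. There $M$ is primitive and $f'$ is bounded away from zero, so Eq.~(\ref{product}) holds uniformly for $n\le n^*$.

Since $f\ge f_0$ and $f_0'(1)=0$, the sum $\sum_{n\ge n^*}(1-P_n)$ is uniformly bounded. We also have
\[
\avg{X_{n+1}^T}\ge bP_n^b\avg{X_n^T},\qquad \|\avg{X_{n+1}}\|\le b\|\avg{X_n}\|+h,
\]
where the first inequality keeps only the configurations with every cell crossed. Thus $b^{-n}\avg{X_n^T}$ is bounded, and increasing up to a convergent product. Its limit exists and has order $b^{-n^*}\Pi_{n^*}$. As $P_n\to1$, the order parameter exists and
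\begin{equation}
\ln P_\infty=-\sum_{n<n^*}\chi(P_n)+O(1),\qquad \chi(u)=\ln\frac{b}{\mu(u)}. \label{orbit}
\end{equation}

Replacing the recursion by a differential equation, as in Refs.~\cite{Nogawa,BKZ}, captures the leading term of such a sum near a bifurcation. To obtain a bounded error we use an approximate Abel coordinate, a standard device of iteration theory. Put $g(u)=f(u)-u$ and $J=g'/\ln(1+g')$, with $J=1$ where $g'=0$. The function $J$ is smooth. For $u=P_n+tg(P_n)$ with $0\le t\le1$,
\[
g(u)/g(P_n)=1+tg'(P_n)+O(g(P_n)).
\]
Both this ratio and $1+tg'(P_n)$ are at least $\min(1,\min f')$, by the mean value theorem. Hence
\[
\int_{P_n}^{P_{n+1}}\frac{\chi J}{g}\,du
=\chi(P_n)J(P_n)\int_0^1\frac{dt}{1+tg'(P_n)}+O(g(P_n))
=\chi(P_n)+O(g(P_n)).
\]
The errors add up to $O(1)$ however long the orbit is, because $\sum_ng(P_n)\le1$. Therefore, \textit{uniformly in this region of the percolating phase,}
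\begin{equation}
P_\infty\asymp\exp\left[-\int_p^{p_2}\frac{f'(u)-1}{\ln f'(u)}\,\frac{\ln[b/\mu(u)]}{f(u)-u}\,du\right]. \label{master}
\end{equation}
At a repelling fixed point $p_c$ the integrand has a simple pole. For fixed $\tilde p$ this gives $P_\infty\asymp(p-p_c)^\beta$ with $\beta=\chi(p_c)/\ln f'(p_c)$, the exponent of Refs.~\cite{Rozen,HSN}. For $\tilde p=0$ such bounds were proved in Ref.~\cite{ABMT}.

Now take the flower with $\varepsilon\ge0$ small. Put $\omega=\frac{16}{27}\sqrt{2\varepsilon}$, $D=y^2+\omega^2$ and $\chi_c=\ln(3-\sqrt3)$, the value of $\chi$ at $y=\varepsilon=0$. With $A=9/8$, Eqs.~(\ref{flower}) and (\ref{marginal}) give $g\asymp D$ and
\[
g=AD(1-y)+O(\omega^2|y|+D^2),\qquad J=1+Ay+O(D),\qquad \chi=\chi_c-A\kappa y+O(D).
\]
The integrand of Eq.~(\ref{master}) is then
\[
\frac{\chi J}{g}=\frac{\chi_c}{AD}-\kappa'\frac yD+O\Big(1+\frac{\omega^2|y|}{D^2}\Big),\qquad
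\kappa'=\kappa-\frac{1+A}{A}\chi_c .
\]
The error has a bounded integral. Introduce polar coordinates by $p-1/3=\Delta\cos\vartheta$ and $\omega=\Delta\sin\vartheta$, with $0\le\vartheta<\pi$. Over the range of integration, $\int dy/D=\vartheta/(\Delta\sin\vartheta)+O(1)$ and $\int y\,dy/D=-\ln\Delta+O(1)$. Here $\vartheta/\sin\vartheta$ is read as $1$ at $\vartheta=0$.

We obtain, \textit{uniformly for $p_1\le p\le p_2$ and small $\varepsilon\ge0$ in the percolating phase,}
\begin{equation}
P_\infty\asymp\Delta^{-\kappa'}\exp\left[-\frac{8\ln(3-\sqrt3)}{9\Delta}\,\frac{\vartheta}{\sin\vartheta}\right],\qquad
\kappa'=\frac{4-\sqrt3}{3}-\frac{17}{9}\ln(3-\sqrt3)\simeq0.308. \label{crossover}
\end{equation}
With $K_c=3\pi\ln(3-\sqrt3)/(2\sqrt2)$, three special cases are
\begin{equation}
P_\infty\asymp
\begin{cases}
(p-\frac13)^{-\kappa'}\exp\left[-8\chi_c/(9p-3)\right] & (\varepsilon=0,\ p\downarrow\frac13),\\[3pt]
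\varepsilon^{-\kappa'/2}\exp\left[-K_c/(2\sqrt\varepsilon)\right] & (p=\frac13,\ \varepsilon\downarrow0),\\[3pt]
\exp\left[-K_c/\sqrt\varepsilon\right] & (p<\frac13\text{ fixed or }p=\tilde p,\ \varepsilon\downarrow0).
\end{cases}
\end{equation}
The first line supplies the constant and a diverging prefactor for the singularity found in Ref.~\cite{HSN}. The last line shows that standard bond percolation has no power-law prefactor. Its constant $K_c\simeq0.79106$ is close to the numerical estimate $0.791049$ of Ref.~\cite{HNN}.

\section{Summary \label{sec-summary}}

We have derived the pointwise asymptotics and the finite size scaling of $n_s$ for every symmetric seed, whenever $0<P<1$. The relation $\tau=1+\psi^{-1}$ always holds. The power law is modulated by a positive periodic function, which on decorated lattices is nonconstant with at most finitely many exceptions. On the BKT line of the flower it also acquires the factor $(\ln s)^{-\kappa/\psi}$.

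We have also reduced the order parameter of any decorated lattice to one integral, up to a bounded factor. For the flower, this describes every approach to the point $(p,\tilde p)=(1/3,5/32)$ from $\tilde p\ge5/32$ by one explicit formula.

Some questions remain open. We have not shown that the finite exceptional set is empty, so our argument does not decide whether $\Phi$ oscillates at a prescribed value such as $\tilde p=5/32$. We have not determined the bounded factor in Eq.~(\ref{crossover}). Transitions governed by a marginal fixed point at $P=1$, such as the discontinuous one of Ref.~\cite{BSZ}, need a separate analysis because the mean matrix ceases to be primitive there.

\begin{thebibliography}{99}
\bibitem{Review} S. N. Dorogovtsev, A. V. Goltsev, and J. F. F. Mendes, Rev. Mod. Phys. \textbf{80}, 1275 (2008).
\bibitem{Callaway} D. S. Callaway, J. E. Hopcroft, J. M. Kleinberg, M. E. J. Newman, and S. H. Strogatz, Phys. Rev. E \textbf{64}, 041902 (2001).
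\bibitem{Berker} A. N. Berker, M. Hinczewski, and R. R. Netz, Phys. Rev. E \textbf{80}, 041118 (2009).
\bibitem{BSZ} S. Boettcher, V. Singh, and R. M. Ziff, Nat. Commun. \textbf{3}, 787 (2012).
\bibitem{Rozen} H. D. Rozenfeld and D. ben-Avraham, Phys. Rev. E \textbf{75}, 061102 (2007).
\bibitem{HSN} T. Hasegawa, M. Sato, and K. Nemoto, Phys. Rev. E \textbf{82}, 046101 (2010); arXiv:1004.5087.
\bibitem{HNN} T. Hasegawa, T. Nogawa, and K. Nemoto, \textit{Profile and scaling of the fractal exponent of percolations in complex networks}, arXiv:1009.6009.
\bibitem{NH} T. Nogawa and T. Hasegawa, arXiv:1312.4697.
\bibitem{Nogawa} T. Nogawa, arXiv:1710.04014.
\bibitem{BKZ} G. Bianconi, I. Kryven, and R. M. Ziff, arXiv:1908.09392.
\bibitem{WH} K. Wataya and T. Hasegawa, arXiv:2505.22166.
\bibitem{HWN} T. Hasegawa, K. Wataya, and T. Nogawa, arXiv:2605.22103.
\bibitem{HK} B. M. Hambly and T. Kumagai, Commun. Math. Phys. \textbf{295}, 29 (2010).
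\bibitem{ABMT} C. Alves, R. Baldasso, C. G. Moreira, and A. Teixeira, \textit{Percolation on hierarchical lattices}, arXiv:2606.11503.
\bibitem{Neroli} Z. Neroli, \textit{Iterated Graph Systems (II): Bernoulli percolation and critical-exponent universality classes on hierarchical lattices}, arXiv:2610.10469.
\bibitem{DIL} B. Derrida, C. Itzykson, and J. M. Luck, Commun. Math. Phys. \textbf{94}, 115 (1984).
\bibitem{CG} O. Costin and G. Giacomin, arXiv:1206.1468.
\bibitem{DG} B. Derrida and G. Giacomin, \textit{Log-periodic critical amplitudes: a perturbative approach}, arXiv:1303.5971.
\bibitem{DS} S. Dubuc and E. Seneta, Ann. Probab. \textbf{4}, 490 (1976).
\end{thebibliography}

\end{document}
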